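# Modulational instability drives oscillator chains over a barrier at arbitrarily low energy per unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a ring of coupled oscillators can leave a Mexican-hat-like potential without the help of noise. We prove that this escape has no threshold in the energy per oscillator. A long, weakly coupled ring is started in a uniform oscillation whose energy per unit is an arbitrarily small fraction of the barrier height, with random perturbations of arbitrarily small width $\delta$. For every barrier of the model, a positive fraction of the oscillators reaches the next valley within $O(\ln(1/\delta))$ periods, with probability exponentially close to one. For a shallow brim the entire ring escapes in a time of this order. The proof follows the modulational instability to the top of the barrier by means of an exact elliptic equation for the times at which the oscillators turn.

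## I. Introduction

A chain of coupled units can leave a metastable state in two ways. A heat bath may supply the activation energy [1], or the chain may concentrate energy that it already carries. The second route was found in simulations of a chain in a cubic potential [2]. A nearly uniform oscillation breaks up by modulational instability, and one of the resulting humps crosses the barrier.

Gross, Hennig and Schimansky-Geier [3] carried this scenario over to a planar ring in a Mexican-hat-like potential. They predicted the initial growth of radial and longitudinal modes by approximate stability analyses. They then observed fast escape numerically, for 100 oscillators at a few times the activation energy. In this literature, reviewed in [4], the step from instability to escape rests on simulation.

The rigorous results known to us do not supply that step. Nonlinear instability theorems such as [5] show departure from a wave by some small fixed distance. The recent blow-up criteria for the cubic chain [6] apply only when some unit starts beyond the barrier. Energy transfer in pendulum lattices has been proved for specially designed couplings [7,8].

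Here we prove escape for the unmodified equations of [2] and [3], at any positive energy per oscillator. For the ring we obtain the escape time and a probability bound for random initial perturbations. The construction uses Whitham's modulation theory [9] in its elliptic regime. Existing justifications of that theory treat analytic data for short slow times [10], or the hyperbolic regime [11]. We instead solve a boundary value problem in time, combining consistency and stability as Strang did for difference schemes [12]. Our results require weak coupling and long chains, so the total energy is large compared with the activation energy.

Section II introduces the model and constructs the solutions that concentrate energy. Section III takes them over the barrier and derives escape times and probabilities. Three technical arguments are given in the appendices.

## II. Localisation of energy in an oscillator chain model

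The ring of [3] consists of $N$ unit masses in the plane, with $\mathbf q_{j+N}=\mathbf q_j$ and

$$\ddot{\mathbf q}_j=\kappa(D\mathbf q)_j-V'(r_j)\,\mathbf n_j,\qquad V(r)=-r+\cos(r/\lambda).\tag{1}$$

Here $0<\lambda<1$, $r_j=|\mathbf q_j|$, $\mathbf n_j=\mathbf q_j/r_j$ and $(D\mathbf q)_j=\mathbf q_{j+1}-2\mathbf q_j+\mathbf q_{j-1}$. The valley bottom $r_-$ and the brim $r_+$ lie at $r_\pm=r_*\pm\lambda\arccos\lambda$, with $r_*=3\pi\lambda/2$. We set

$$\ell=r_+-r_-,\qquad \omega^2=V''(r_-)=-V''(r_+)=\frac{\sqrt{1-\lambda^2}}{\lambda^2},\qquad c=\frac{\kappa}{\omega^2}.$$

Fix $0<\eta<1$, and let $r^{\rm IC}\in(r_-,r_+)$ be the radius at which $V$ has risen by the fraction $\eta$ of the barrier height. With $\mathbf e_j$ the unit vector at angle $j\Delta\Theta$, $\Delta\Theta=2\pi/N$, the ring is prepared as

$$\mathbf q_j(0)=r^{\rm IC}\mathbf e_j+\delta\,\ell\,\Delta\mathbf q_j,\qquad \dot{\mathbf q}_j(0)=\delta\,\ell\omega\,\Delta\mathbf p_j.\tag{2}$$

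The vectors $\Delta\mathbf q_j,\Delta\mathbf p_j$ are independent and uniform on $[-1,1]^2$.

We first study radial motion without the curvature of the ring, which is restored in Sec. III. In the variables $u=(r-r_-)/\ell$ and $s=\omega t$ it obeys

$$u_j''+W'(u_j)=c(Du)_j,\qquad W(u)=\frac{V(r_-+\ell u)-V(r_-)}{\ell^2\omega^2}.\tag{3}$$

The barrier is at $u=1$, where $W''=-1$. As $\lambda\to1$, $W$ tends to $u^2/2-u^3/3$. We include this *cubic chain*, which is the model of [2].

Throughout, $C$ and $\theta$ are large and small positive constants that may change from line to line. We often use the following locality estimate. Suppose that $|d_j''|\le K\max_{|l-j|\le1}|d_l|+\varepsilon_0$ for $|j|\le R$, and $|d_{\pm(R+1)}|\le B$. Gronwall's inequality for $|d|_R=\max_{|j|\le R}e^{-|j|}(|d_j|+|d_j'|)$ gives

$$|d(s)|_R\le e^{Cs}\left(|d(0)|_R+\varepsilon_0+Be^{-R}\right),\qquad C=C(K).\tag{4}$$

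### Stability of the flat oscillation

A flat solution $u_j=U(s)$ of (3) has energy $E$ per unit and period $T$. Its perturbations of wave number $Q$ satisfy Hill's equation

$$Ly=\sigma y,\qquad L=-\partial_s^2-W''(U),\qquad \sigma=4c\sin^2(Q/2).$$

We require all these modes to be unstable, at all energies up to the barrier.

**Condition (G).** We have $0<c\le1/9$, and $L$ has no spectrum in $(0,4c]$ on $L^2(\mathbb R)$ for $\eta W(1)\le E\le W(1)$. At $E=W(1)$, $U$ is the separatrix loop.

**Lemma 1.** *For the cubic chain, (G) holds if $0<c\le\eta/9$. For each $0<\lambda<1$ it holds for all sufficiently small $c>0$.*

*Proof.* In the cubic case $L$ is a Lamé operator with classical algebraic band edges [13]. Let $u_3$ be the largest root of $W=E$, and put $P=2u_3-1\in(1,2)$ and $Z=u_3-U$. Then $6E=(P+1)^2(2-P)/4$, and $U'^2=2(E-W(U))$ gives

$$LZ^{1/2}=\tfrac34PZ^{1/2}-\tfrac53Z^{3/2},\qquad LZ^{3/2}=\tfrac34(P^2-1)Z^{1/2}-\tfrac54PZ^{3/2}.$$

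This yields the periodic eigenvalues $\sigma_\pm=(-P\pm2\sqrt{5-P^2})/4$. Their eigenfunctions, and the zero mode $U'$, have at most two zeros per period. By the oscillation theorem [13], $\sigma_-<0<\sigma_+$ are the three lowest periodic eigenvalues and $(0,\sigma_+)$ is a gap. Since $P+2\sqrt{5-P^2}\le5$,

$$\sigma_+=\frac{5(4-P^2)}{4\,(P+2\sqrt{5-P^2})}\ge\frac{4-P^2}{4}>\frac49\,(6E)\ge\frac{4\eta}9 .$$

On the separatrix, $L=-\partial_s^2+1-3\,\mathrm{sech}^2(s/2)$ has spectrum $\{-\frac54,0,\frac34\}\cup[1,\infty)$.

For $\lambda<1$ we use Schaaf's criterion [14]. It states that $dT/dE>0$ if $5V'''^2>3V''V''''$ wherever $V''>0$, and $V'V'''<0$ wherever $V''=0$. The first condition follows from $V''''=-V''/\lambda^2$. At the inflection points $V'V'''=-(\lambda^{-1}\pm1)/\lambda^3<0$.

The Floquet discriminant $\Lambda$ thus satisfies $\Lambda(0)=2$ and $\Lambda'(0)=(dT/dE)\int_0^TU'^2ds>0$. So a gap extends from $0$ to the third periodic eigenvalue, which is continuous in $E$. By Neumann bracketing, its lower limit as $T\to\infty$ is at least the third min-max value of the separatrix operator. That value is positive, because the zero mode $U'$ of the loop has exactly one node. ∎

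From now on we assume (G). It then also holds at slightly lower energies. It implies $dT/dE\neq0$, since otherwise $\partial_EU$ would be a second periodic zero mode and the gap would be closed. We can therefore label flat solutions $U_T$ by their period, with an outer turning point at $s=0$.

Let $T_0$ be the initial period, $T_1>T_0$ any target period, and $I$ an open interval slightly larger than $[T_0,T_1]$.

### Turning times obey an elliptic equation

For $x=(j,m)\in\mathbb Z^2$, let $\tau_x$ be a proposed time for the $m$-th outer turn of oscillator $j$, and put $T_x=\tau_{j,m+1}-\tau_{j,m}$. We call the array $\tau$ *$\mu$-regular* if

$$T_x\in I,\qquad|\tau_{j+1,m}-\tau_{j,m}|\le\mu,\qquad|T_{j,m+1}-T_{j,m}|\le\mu .$$

Auxiliary forces make the chain keep this schedule. Take a smooth odd function $\psi\not\equiv0$ that is nonnegative for $s>0$. Choose its support in $|s|<T_0/5$, and so short that the odd solutions of $Ly=0$ and $Ly=4cy$ vanish there only at $s=0$, for all $T\in\bar I$. In particular $\alpha=\int\psi U_T'\,ds\ne0$. Consider

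$$u_j''+W'(u_j)-c(Du)_j=-\beta\sum_mF_{j,m}\,\psi(s-\tau_{j,m}),\tag{5}$$

where

$$F_x=\int\psi(s-\tau_x)u_j\,ds,\qquad \alpha_x=\int\psi(s-\tau_x)u_j'\,ds,\qquad \mathcal E_x=\alpha_xF_x .$$

The force labelled $x$ does the work $-\beta\mathcal E_x$. Near flat motion $\alpha_x\ne0$, so this force is absent exactly when $\mathcal E_x=0$.

**Lemma 2.** *There are $\beta,\mu_0>0$ such that each $\mu$-regular array with $\mu\le\mu_0$ determines a locally unique solution $u[\tau]$ of (5). During cycle $x$ it differs from $U_{T_x}(s-\tau_x)$ by $O(\mu)$. Its derivatives there with respect to $\tau_{x_1},\dots,\tau_{x_k}$ decay exponentially in $\max_i|x_i-x|$, uniformly in $\tau$. The matrix $H_{xx'}=\partial\mathcal E_x/\partial\tau_{x'}$ is symmetric with zero row sums. If $\tau$ and $z$ are $n$-periodic in $j$, and $z$ has finite support in $m$, then*

$$\langle z,Hz\rangle\ge\theta\|\nabla z\|^2.\tag{6}$$

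*Here $\nabla$ is the lattice gradient, the $\ell^2$ sums run over one period, and $\theta$ is independent of $n$.*

The proof is in Appendix A.

Consider slowly varying arrays $\tau_x=\bar\tau(\varepsilon x)/\varepsilon$. For fixed $x$ and $|h|\le\varepsilon$ define $\tau^{(h)}_{x'}=[\bar\tau(\varepsilon x+hx')-\bar\tau(\varepsilon x)]/h$. The symmetry $(j,m,s)\to(-j,-m,-s)$ of (5) maps $\tau^{(h)}$ to $\tau^{(-h)}$ and reverses the sign of $\mathcal E_0$. Hence $\mathcal E_0(\tau^{(h)})$ is odd in $h$, and Taylor's formula gives

$$\mathcal E_x=-\varepsilon\,A(\nabla\bar\tau):\nabla^2\bar\tau+O(\varepsilon^3),\qquad A=-\tfrac12\sum_{x'}H_{0x'}\,x'x'^{\,\mathsf T}.\tag{7}$$

In $A$, the matrix $H$ is evaluated on the affine array of slope $\nabla\bar\tau$. The remainder is controlled by the derivatives of $\bar\tau$ of orders two to four, with weights that decay exponentially in the lattice distance from $x$. Appendix A shows that $A$ is positive definite near slopes $(0,T)$. Thus

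$$A(\nabla\bar\tau):\nabla^2\bar\tau=0\tag{8}$$

is an elliptic modulation equation.

### Weak modulations carry oscillators to the brim

A harmonic function with boundary values $\mu|X|$ has a tangential derivative of order $\mu$, while its normal derivative diverges logarithmically. Equation (8) behaves in the same way. The period can therefore change by any amount while neighbours remain almost in phase.

**Lemma 3.** *For all small $\mu>0$ there is a smooth function $\bar\tau(X,Y)$, $\pi$-periodic in $X$ and with bounded derivatives, such that:*

1. *$|\bar\tau_X|\le C\mu$, and $\bar\tau_Y$ stays in a fixed compact subset of $I$;*
2. *Eq. (8) holds on a neighbourhood of $\{\bar\tau\le0\}$;*
3. *$\nabla\bar\tau\to(0,T_0)$ exponentially, with all derivatives, as $Y\to-\infty$;*
4. *$\bar\tau(0,0)=0$ and $\bar\tau_Y(0,0)=T_1$.*

This is proved in Appendix B. We now turn $\bar\tau$ into an exact solution and insert a small alternating seed, which will later cause the crossing. Write $U=U_{T_1}$. Let $y$ be a growing Floquet solution of $Ly=4cy$, with multiplier $\rho>1$.

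**Lemma 4.** *For all small $a>0$ and all $n\ge n_0(a)$, Eq. (3) has an $n$-periodic solution $u$ on $s\le0$ that converges exponentially to the flat oscillation of period $T_0$ as $s\to-\infty$. Each oscillator stays within $O(a)$ of the flat orbits with periods in $I$, and*

$$(u_j,u_j')(0)=(U,U')(0)+a(-1)^j(y,y')(0)+O(a^{3/2}),\qquad|j|\le1/a,\tag{9}$$

*uniformly in $n$.*

*Proof.* Put $\varepsilon=\pi/n$ and $\tau^0_x=\bar\tau(\varepsilon x)/\varepsilon$. We solve $\mathcal E_x=0$ on

$$\Omega=\{x:\tau^0_x<T_1/2\}=\{(j,m):m\le M_j\}.$$

Note that $|M_j|\le C(1+|j|)$, and that $M_j=0$ for any fixed $j$ once $\mu$ and $\varepsilon$ are small. For $z$ supported in $\Omega$, Hardy's inequality in $m$ gives

$$|\langle z,f\rangle|\le2\|f\|_*\|\nabla z\|,\qquad \|f\|_*^2=\sum_\Omega(M_j+1-m)^2f_x^2 .$$

By (7) and Lemma 3, $|\mathcal E_x(\tau^0)|\le C\varepsilon^3e^{-\theta\varepsilon(M_j-m)}$ on $\Omega$, with constants that may depend on $\mu$. Summation gives $\|\mathcal E(\tau^0)\|_*\le C_\mu\varepsilon$.

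*The seed.* The function $(L-4c)^{-1}\psi(\cdot-T_1)$ decays exponentially and is odd about $T_1$. For $s\le T_1/2$ it is a multiple of $y$. This multiple is nonzero. Otherwise the function would have compact support, and $\psi$ would be orthogonal to the odd solution of $Ly=4cy$, contrary to its choice.

We may thus choose $b_0$ so that $\tilde y=\beta b_0(L-4c)^{-1}\psi(\cdot-T_1)$ equals $y$ for $s\le T_1/2$. Define the exponentially decaying sequence

$$z_m=\alpha^{-1}\Big(b_0\,\mathbf 1_{m=1}-\int\psi(s-mT_1)\tilde y\,ds\Big).$$

Linearising (5) shows that the variation $(-1)^jz_m$ of the flat array $mT_1$ changes $u$ by $(-1)^j\tilde y$. It changes $\mathcal E$ only in the row $m=1$.

Let $\chi$ be a smooth cutoff that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Add $a\chi(aj)(-1)^jz_m$, repeated with period $n$, to $\tau^0$, and call the result $\tau^1$.

If the same term is added to the flat array, the residual in the rows $m\le0$ is $O(a^2)$, coming from the cutoff and from quadratic terms. It decays exponentially away from a segment of $O(1/a)$ sites, so its norm is $O(a^{3/2})$. The difference $\mathcal E(\tau^1)-\mathcal E(\tau^0)$ has the same uniform decay. It converges pointwise to that residual as first $\varepsilon\to0$ and then $\mu\to0$. By dominated convergence we can choose $\mu\le a$ so that, for all large $n$,

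$$\|\mathcal E(\tau^1)\|_*\le Ca^{3/2}.$$

*The correction.* For $z$ finitely supported in $\Omega$ with $\|\nabla z\|$ small, $\tau^1+z$ is regular. Then (6) gives

$$\langle z,\mathcal E(\tau^1+z)\rangle\ge\theta\|\nabla z\|^2-Ca^{3/2}\|\nabla z\| .$$

By Brouwer's theorem, on each finite truncation of $\Omega$ the equations $\mathcal E_x(\tau^1+z)=0$ have a solution with $\|\nabla z\|\le Ca^{3/2}$. It satisfies $|z_x|\le Ca^{3/2}(M_j+1-m)^{1/2}$. A pointwise limit solves the equations on all of $\Omega$, with the same bounds.

The remaining forces act only at $s>0$, so $u=u[\tau^1+z]$ solves (3) for $s\le0$. Equation (9) follows from the exponential decay in Lemma 2, after decreasing $\mu$ and $\varepsilon$ if necessary.

Finally, $\nabla z\to0$ as $m\to-\infty$, so $u$ approaches the flat orbit of period $T_0$. By (G) this orbit is hyperbolic within its energy surface. The unstable manifold theorem makes the convergence exponential. ∎

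## III. Deterministic escape

### Passage over the barrier

We now take $T_1$ large, so that $U$ lingers near the top of the barrier. There the alternating mode grows at the rate $\nu=\sqrt{1-4c}>0.74$.

Consider the linearisation of (3) about $U$. The norm $\sup_j\max(|d_j|,|d_j'|)$ of a solution grows at a rate of at most $\max(1,|W''(U)+2c|+2c)$. This is below $1.005$ except during a bounded part of each period. Uniformly for large $T_1$, the propagator from $s'$ to $s\ge s'$ is therefore bounded by

$$Ce^{1.01(s-s')}.\tag{10}$$

**Lemma 5.** *For large $T_1$ we have $\rho\ge e^{0.7T_1}$, and (3) has a solution $v$ of spatial period two with*

$$v_j=U+(-1)^jy+O(e^{1.4s}),\qquad s\to-\infty,\tag{11}$$

*and likewise for velocities. In the cubic chain $v$ blows up in finite time. For $\lambda<1$ and small $c$, its even oscillators pass the bottom of the next valley, and until then all oscillators stay away from $r=0$.*

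*Proof.* On one period, centred at the inner turning point, $W''(U)+1$ converges in $L^1$ to its separatrix value as $T_1\to\infty$. Variation of constants then bounds the propagator of $Ly=4cy$ within a period by $Ce^{\nu(s-s')}$. It also shows that $e^{-\nu T_1}$ times the monodromy matrix tends to $k_0\Pi$, where $\Pi$ projects onto $(1,\nu)$ along $(1,-\nu)$.

The number $k_0$ is the coefficient of $e^{\nu s}$ at $+\infty$ in the solution of the separatrix problem that behaves as $e^{\nu s}$ at $-\infty$. It is nonzero, because $4c$ is not an eigenvalue by (G). Hence $\rho\sim k_0e^{\nu T_1}$. With the normalisation $y(0)=1$, we obtain $y\to e^{\nu s}$ locally, and $|y|+|y'|\le Ce^{0.7s}$ for $s\le0$, uniformly in $T_1$.

Write Duhamel's formula from $-\infty$ for the remainder in (11). Its source is quadratic, hence $O(e^{1.4s})$. By (10) it defines a contraction on $s\le s_0$, with $s_0$ independent of $T_1$. As $T_1\to\infty$ the solution converges to the solution $v^\infty$ of the same equation with $U\equiv1$ and $y=e^{\nu s}$.

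In the cubic chain, $\bar v=(v_0+v_1)/2-1$ satisfies

$$\bar v''=\bar v+\bar v^2+(v_0-v_1)^2/4 .$$

For $v^\infty$ we have $\bar v=O(e^{1.4s})$. So $\bar v$ is the integral from $-\infty$ of the two positive quadratic terms against $\sinh(s-s')$. Thus $\bar v(s_0)>0$ and $\bar v'(s_0)>0$. These inequalities persist for large finite $T_1$, and $\bar v''\ge\bar v^2$ forces blow-up.

For $\lambda<1$, the solution $v^\infty$ depends continuously on $c\in[0,1/9]$. At $c=0$ the even oscillators slide down the outer slope and through the next valley. The odd ones follow the separatrix loop, which lies in $r>0$. This finite-time behaviour persists for small $c$, and then for large $T_1$. ∎

Fix such a $T_1$, and apply Lemma 4 with $a=\rho^{-k}$ for a large integer $k$. Let $\tilde u$ be the solution of the infinite chain whose initial data are those of $u(0)$ for $|j|\le1/a$, and those of $v(-kT_1)$ elsewhere. By (9) and (11), these data differ from $v(-kT_1)$ by $O(e^{-1.05kT_1})$ in the supremum norm.

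Since $v-U$ is integrable at $-\infty$, (10) and Gronwall's inequality bound the growth of this difference by $Ce^{1.02s}$ while it remains small. For any $s_1$ in the lifetime of $v$ it follows that

$$\sup_j|\tilde u_j(s)-v_j(s-kT_1)|\le C(s_1)\,e^{-0.03kT_1},\qquad0\le s\le kT_1+s_1.\tag{12}$$

Moreover, for every $R$,

$$|u(0)-\tilde u(0)|_R\le Ce^{-1/a}\le C\exp(-e^{0.7kT_1}).\tag{13}$$

For large $k$ this outweighs the factor $e^{CkT_1}$ in (4).

**Theorem 1.** *Let $0<\eta<1$ and $0<c\le\eta/9$. Every sufficiently long periodic cubic chain has a solution that blows up in finite time and converges exponentially, as $s\to-\infty$, to the flat oscillation of energy $\eta W(1)$ per unit.*

*Proof.* Spatially periodic solutions that exist for all times obey a universal bound $|u_j|\le B$. To see this we use Kaplan's test function method [15]. Let $\phi_j=2^{-|j-l|}/3$, so that $\sum\phi_j=1$ and $|D\phi|\le\phi$. Then $Y=\sum\phi_ju_j$ and $Z=\sum\phi_ju_j^2$ satisfy

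$$Y^2\le Z,\qquad Y''\ge Z-(1+c)\sqrt Z\ge Z/2-1 .$$

Integration against any translate of $\chi^4$ gives $\int\chi^4Z\le C+C(\int\chi^4Z)^{1/2}$. So $\int u_l^2\,ds\le C$ on every unit interval and for every $l$. Equation (3) then bounds $\int|u_l''|\,ds$, and hence $|u_l|$.

Choose $s_1$ with $\max_j|v_j(s_1)|>B+1$, then $k$ large, and then any $n\ge n_0(a)$. If $u$ existed for all times, (4), (12) and (13) would give $\max(|u_0|,|u_1|)>B$ at time $kT_1+s_1$, a contradiction. ∎

### Escape times and probabilities

We return to the planar ring (1) with the random preparation (2). Write

$$t_\delta=C_0\,\omega^{-1}\ln(2/\delta).$$

**Theorem 2.** *Let $0<\eta<1$ be arbitrary.*

*(a) For each $0<\lambda<1$ and each sufficiently small $c>0$ there is a constant $C_0$ with the following property. For every $0<\delta\le1$ there is $p>0$ such that, for all large $N$, with probability at least $1-e^{-pN}$, at least $pN$ oscillators cross the brim and reach the bottom of the next valley by the time $t_\delta$.*

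*(b) For each $0<c\le\eta/9$ there is a constant $C_0$ with the following property. For every $0<\delta\le1$ there are $p>0$ and $\lambda_0<1$ such that, for $\lambda_0<\lambda<1$, $\kappa=c\omega^2$ and $N\ge\omega^{-2}$,*

$$\mathrm{Prob}\big\{r_j(t_\delta)\ge r_++p/\omega\ \text{ for all }j\big\}\ge1-N\exp(-p\,\omega^{-1/3}).\tag{14}$$

For example, take $\lambda=1-1/N$, so that $\omega\sim(2/N)^{1/4}$. Then the whole ring escapes in the sense of [3] with probability tending to one, within a number of periods that does not grow with $N$.

The logarithmic dependence on $\delta$ cannot be improved. The unperturbed ring stays below the brim, and deviations from it grow at most exponentially.

*Proof of (a).* Choose $s_1$ so that $v_0(s_1)$ lies beyond the bottom of the next valley. Fix $k$ large and fix a solution $u$ from Lemma 4. These choices do not depend on $\delta$. At some time $-S_\delta$, with $S_\delta\le C\ln(2/\delta)$, the state of $u$ is within $\delta/4$ of the outer turning point of the flat oscillation. We identify this time with the start of the ring.

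Express $\mathbf q_j$ in the frame $(\mathbf e_j,\mathbf e_j^\perp)$ and rescale as in (3). On bounded time intervals the displacements are bounded, because the external force is bounded. The rotation between neighbouring frames then contributes $O(1/N)$ to the equations.

Without that term, $(u_j,0)$ for $s\le0$ and $(\tilde u_j,0)$ for $0\le s\le kT_1+s_1$ are solutions. Both stay away from $r=0$. The bounded force at any point therefore differs from the force on these solutions by at most a constant times the distance, and (4) applies.

Call a window of $2R+1$ sites *good* if its scaled initial data lie within $\varepsilon_0$ of those of $(u_j(-S_\delta),0)$, $|j|\le R$. Apply (4) first with reference $u$ and then with reference $\tilde u$, and use (12) and (13). For $R$ large, $\varepsilon_0$ small and $N$ large, the central oscillator of every good window reaches the bottom of the next valley. This takes a scaled time of at most $S_\delta+kT_1+s_1$.

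Disjoint windows are good independently, with a positive probability that does not depend on $N$. Chernoff's bound completes the proof. ∎

Part (b) needs one more ingredient: an escaping oscillator pulls out its neighbours, whatever the rest of the ring does. Appendix C derives this from the positivity of the lattice wave propagator and proves (14).

## IV. Summary

We have proved that modulational instability can take a nearly uniform chain over a barrier at any positive energy per oscillator. The turning times satisfy an elliptic equation, whose logarithmic singularity concentrates energy while neighbours stay almost in phase. An alternating mode then completes the crossing. For the Mexican-hat ring this gives escape in a time of order $\ln(1/\delta)$ with high probability. A positive fraction of the oscillators escapes for every $\lambda$, and the whole ring escapes for a shallow brim.

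Three limits remain. The coupling must be weak enough for all radial modes to be unstable. Escape of the whole ring is proved only for $\lambda$ near one. Finally, the constants are not computed, and the required chain length may be very large. The observation in [3] that a few activation energies suffice at $N=100$ therefore remains numerical.

## Appendix A: Reduction to turning times

Let $\psi_x$ denote $\psi(s-\tau_x)$ placed at site $j$. Up to sign, the linearisation of (5) in $u$ is

$$\mathcal A=-\partial_s^2-W''(u)+cD-\beta\sum_x\psi_x\langle\psi_x,\cdot\rangle .$$

**Flat arrays.** For $\tau_x=mT$, use the Bloch decomposition with $\zeta=(Q,\xi)\in[-\pi,\pi]^2$. Let $L_\xi$ be $L$ on one period with Floquet phase $\xi$, and let $\sigma_+>4c$ be the upper edge of the gap. Each fibre of $\mathcal A$ is a rank-one perturbation of $L_\xi-\sigma(Q)$.

The distance from $\sigma(Q)$ to the spectrum of $L_\xi$ is at least $\min(\sigma,\sigma_+-4c)\ge\theta Q^2$. It is also at least $\theta\xi^2$, because $\Lambda$ is smooth, $\Lambda(\sigma)\ge2$, and $\Lambda=2\cos\xi$ on that spectrum. For $\zeta\ne0$, the quantity $\gamma=\langle\psi,(L_\xi-\sigma)^{-1}\psi\rangle$ therefore satisfies

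$$-C|\zeta|^{-2}\le\gamma\le\|\psi\|^2/(\sigma_+-4c).\tag{A1}$$

Choose $\beta$ so that $1-\beta\gamma\ge1/2$ for all $T\in\bar I$. Then every fibre with $\zeta\ne0$ is invertible.

At $\zeta=0$, pairing $Lf=\beta\langle\psi,f\rangle\psi$ with $U'$ gives $\langle\psi,f\rangle=0$. So $f$ is a multiple of $U'$, and $\alpha\ne0$ forces $f=0$. By compactness in $\zeta$ and $T$, $\mathcal A$ is uniformly invertible on $L^2$. Conjugation with slowly varying exponential weights [16] shows that its Green's function decays exponentially. Hence $\mathcal A$ is also invertible on bounded functions.

**Regular arrays.** Glue the functions $U_{T_x}(s-\tau_x)$ with a partition of unity. The result solves (5) up to $O(\mu)$. On a space-time cell of size $R$, the operator $\mathcal A$ differs from a flat one by $O(\mu R^2)$. Patching the flat inverses gives left and right inverses up to $O(R^{-1}+\mu R^2)$.

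For $R$ large and then $\mu_0$ small, $\mathcal A$ is thus uniformly invertible in the supremum norm, and the contraction principle gives $u[\tau]$. Invertibility again survives conjugation with slowly varying exponential weights. Differentiating (5) then gives the decay stated in Lemma 2. The weighted bounds also permit variations of $\tau$ that grow polynomially in $x$, as used in (7).

By uniqueness, $u[\tau]$ inherits the symmetries of (5). Invariance under a common time shift gives the zero row sums of $H$. With $\varphi_x=\alpha_x\psi_x-F_x\psi_x'$, differentiation gives $\mathcal A\,\partial u/\partial\tau_x=\beta\varphi_x$. Hence $H_{xx'}=\beta\langle\varphi_x,\mathcal A^{-1}\varphi_{x'}\rangle$ for $x\ne x'$, which is symmetric.

**Coercivity.** On a flat array, $H$ is a convolution with symbol

$$\hat H(\zeta)=\frac{\alpha^2}{1-\beta\gamma}\ge\theta|\zeta|^2,$$

by (A1). The symbol is smooth, even in $Q$ and in $\xi$, and zero at the origin. Its quadratic part is $\zeta\cdot A\zeta$, so $A$ is positive definite.

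Put $w_1=2-2\cos Q$ and $w_2=2-2\cos\xi$. We can write $\hat H=h_1w_1+h_2w_2$ with smooth positive functions $h_i(T,\zeta)$. Near the origin take $h_2=\hat H(0,\xi)/w_2$ and $h_1=[\hat H(Q,\xi)-\hat H(0,\xi)]/w_1$. Elsewhere take $h_1=h_2=\hat H/(w_1+w_2)$, and join the two choices by an even partition of unity.

For a $\mu$-regular array, let $g_i$ be the operator whose row $x$ is the convolution with symbol $\sqrt{h_i(T_x,\zeta)}$. The operator built in the same way from $1/\sqrt{h_i}$ inverts it up to $O(\mu)$. Therefore $\tilde H=\sum_i\nabla_i^*g_i^*g_i\nabla_i$ satisfies (6).

In row $x$, both $H$ and $\tilde H$ agree with the flat kernel of period $T_x$ up to $C\mu(1+|x-x'|)^{-5}$. For $H$ this holds because $\tau$ differs from that flat array by $O(\mu|x-x'|^2)$. Both matrices are symmetric with zero row sums, so

$$|\langle z,(H-\tilde H)z\rangle|=\tfrac12\Big|\sum_{x,x'}(H-\tilde H)_{xx'}(z_x-z_{x'})^2\Big|\le C\mu\|\nabla z\|^2 .$$

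This proves (6) for small $\mu_0$.

## Appendix B: A focusing solution of the modulation equation

Let $Y=\Phi(X,S)$ be the inverse of $S=\bar\tau(X,Y)$. Equation (8) becomes $(JAJ^{\mathsf T}):\nabla^2\Phi=0$, where $J=\partial(X,S)/\partial(X,Y)$. The coefficients depend only on $\nabla\Phi$ and are positive definite near the slopes $(0,1/T)$. Extend them smoothly to all slopes, and normalise so that their eigenvalues lie in $[1,K]$.

We use standard facts on uniformly elliptic quasilinear equations in two variables [17, Chaps. 3, 6, 10, 12]. These are solvability of the Dirichlet problem for continuous data, the comparison principle, Harnack's inequality and interior derivative estimates.

Put $\Phi=S/T_0+w(X,Z)$ with $Z=-S$. Solve for $w$ on the cylinder $0<Z<Z_1$, $X$ modulo $\pi$, which is conformally an annulus. The boundary values are $w=\mu g(X)$ at $Z=0$, with $g=|\sin X|$, and $w=0$ at $Z=Z_1>1$. Comparison with affine functions and with translates of $w$ gives

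$$0\le w\le\mu(1-Z/Z_1),\qquad |w_X|\le\mu .$$

Since $g+X^2/2$ is convex, for each $X_0$ the function

$$\mu\left[g(X_0)+g'(X_0)(X-X_0)-\tfrac12(X-X_0)^2+KZ^2-(K+2)Z\right]$$

lies below $w$ at $Z=0$. At corners of $g$ we take $g'=0$. The function is a subsolution, and it is negative at $Z=1$ and for large $|X|$. Hence $w(X,Z)\ge w(X,0)-(K+2)\mu Z$ for $Z\le1$. Comparison of $w$ with its translates in $Z$ then gives $w_Z\ge-(K+2)\mu$ everywhere.

Next let $\varrho=(X^2+Z^2)^{1/2}$. The elliptic operator applied to $\varrho$ is at least $1/\varrho$, and applied to $Z\ln\varrho$ it is $O(1/\varrho)$. For small $\theta$,

$$\tfrac\mu2\,(\varrho-\theta Z\ln\varrho)-(K+3)\mu Z$$

is therefore a subsolution. It lies below $w$ on the boundary of the half disc $\varrho\le1$, by the previous bound and $|\sin X|\ge|X|/2$. Thus

$$w(0,Z)\ge\tfrac12\mu\theta Z\ln(1/Z)-C\mu Z,\qquad w(0,0)=0.\tag{B1}$$

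Let $Z_1\to\infty$ along a subsequence. The bounds persist, and so do the boundary values, by the usual boundary barriers. Harnack's inequality reduces the oscillation of $w$ over $\{Z\ge Z_0\}$ by a fixed factor whenever $Z_0$ increases by one. By the interior estimates, all derivatives of $w$ decay exponentially.

So $\Phi_S$ tends to $1/T_0$ as $S\to-\infty$ and never exceeds $1/T_0+C\mu$. By (B1) it is unbounded below. There is consequently a first time $S_1<0$ at which $\min_X\Phi_S=1/T_1$. Up to a slightly later time, $\nabla\Phi$ lies where the coefficients were not modified.

After that time, interpolate $\Phi_S$ smoothly to the constant $1/T_1$, over an interval so short that $\Phi_X$ changes by less than $\mu$. Invert $\Phi$, and move the origin to the point where the minimum at $S_1$ is attained. This proves Lemma 3.

## Appendix C: Spreading of the escape along the ring

We prove Theorem 2(b). Let $u$ be a solution from Theorem 1, started within $\delta/4$ of the flat outer turning point. It blows up after a time $S_0\le C\ln(2/\delta)$. Choose $C_0$ so that $\omega t_\delta\ge S_0+4$. Below, $t\le t_\delta$, and constants may depend on $\delta$ but not on $\omega$ or $N$.

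Write

$$-V'(r)=g(r)-b,\qquad g(r)=\frac1\lambda\Big[1-\cos\frac{r-r_*}{\lambda}\Big]\ge0,\qquad b=\frac1\lambda-1 .$$

As $\lambda\to1$ we have $b\sim\omega^4/2$ and $\ell\sim2\omega^2$.

The free chain has the propagator $G_l(t)=\int_0^tJ_{2l}(2\sqrt\kappa\,t')\,dt'$. It is strictly positive, because $\int_0^xJ_\nu>0$ for $x>0$ and $\nu>-1$ [18]. Together with the power series of $J_{2l}$ and the boundedness of $\sqrt\kappa\,t$, this gives

$$0<G_l(t)\le Cte^{-|l|},\qquad G_0(t)\ge\theta t,\qquad G_{\pm1}(t)\ge\theta\omega^2t^3 .$$

The free evolution of the data (2) equals $r_*\mathbf e_j+O(\omega^2)$, and $bt^2=O(\omega^2)$. Duhamel's formula therefore reads

$$\mathbf q_j(t)=r_*\mathbf e_j+O(\omega^2)+\sum_{l\in\mathbb Z}\int_0^tG_{j-l}(t-t')\,g(r_l)\,\mathbf n_l\,dt'.\tag{C1}$$

**The motion stays radial.** We claim that the angle between $\mathbf n_j$ and $\mathbf e_j$ stays below $\vartheta(t)=C_1\omega^2+2\Delta\Theta\,t=O(\omega)$.

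Suppose that oscillator $j$ is the first to reach this bound, say on the positive side. Take the component of (C1) perpendicular to $\mathbf n_j(t)$. The corresponding component of $\mathbf n_l(t')$ is at most

$$|l-j|\Delta\Theta-\tfrac12[\vartheta(t)-\vartheta(t')]=\Delta\Theta\,[\,|l-j|-(t-t')\,].$$

Only times with $t-t'<|l-j|$ contribute positively. Their sum is at most $C\Delta\Theta\sum_l|l|^3e^{-|l|}=O(\omega^2)$. Hence $0\le-r_*\sin\vartheta(t)+C\omega^2$, which is false for large $C_1$.

Now project (C1) onto $\mathbf e_j$. We have $\mathbf n_l\cdot\mathbf e_j\ge1/2$ for $|l-j|\le N/(4\pi)$, and the other terms are exponentially small. Thus

$$r_j(t)-r_*\ge-C\omega^2+\frac12\sum_{|l-j|\le1}\int_0^tG_{j-l}(t-t')\,g(r_l)\,dt'.\tag{C2}$$

In particular no oscillator approaches the origin, so the angles remain defined. We now follow the nondecreasing impulses $P_j(t)=\int_0^tg(r_j)\,dt'$.

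**Ignition.** *There is $M$ such that, if $P_j(t_1)\ge M\omega^3$, then $r_j$ reaches $r_*+1$ by the time $t_1+1/\omega$.*

By (C2), $r_j-r_*\ge Y-C\omega^2$, where $Y=\theta\int_0^tP_j\,dt'$. At time $t_1+1/(2\omega)$ we have $Y\ge\theta M\omega^2/2$. For large $M$, it follows that $r_j-r_*\ge Y/2$ from then on. While $r_j\le r_*+1$ we have $g\ge(r_j-r_*)^2/4$, and so $Y''\ge\theta Y^2/16$ with $Y'\ge0$. This can last only for a time $C/(\omega\sqrt M)<1/(2\omega)$.

**Impulse.** *If $r_j$ first reaches $r_*+1$ at $t_1$, then $P_j(t_1+1)\ge\theta$.*

Equation (C1) gives $|\mathbf q_l|\le C\omega^{-2}$. So the accelerations are bounded, and $\ddot r_j\ge-C$. Fix a large constant $v_*$.

If $\dot r_j(t_1)\le v_*$, then $r_j-r_*$ lies in $[\frac12,1]$ during a time interval of fixed length before $t_1$. There $g\ge1/16$.

Otherwise $\dot r_j\ge v_*/2$ on $[t_1,t_1+1]$, and $1/\dot r_j$ has total variation $O(1/v_*)$ on that interval. Integration by parts shows that the cosine in $g$ contributes $O(1/v_*)$ to the impulse. Hence $P_j(t_1+1)\ge1/2$.

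**Propagation.** If $P_j(t_1)\ge\theta$, then for $t\ge t_1$ Eq. (C2) gives

$$r_{j\pm1}-r_*\ge\theta\omega^2(t-t_1)^3-C\omega^2,\qquad r_j-r_*\ge\theta(t-t_1)-C\omega^2.\tag{C3}$$

The neighbours thus reach $r_*+1$ within a time $C\omega^{-2/3}$. By the previous step they acquire the same lower bound on their impulse. In a time $1/\omega$ the escape therefore spreads over at least $\theta\omega^{-1/3}$ sites in each direction.

**Nucleation.** For some site, which we label $0$, the integral $\int u_0^2\,ds$ diverges at $S_0$. Otherwise (3) would keep $u$ bounded. Choose $S_1<S_0$ with

$$\frac12\int_0^{S_1}(2u_0-1)^2ds>M+1 .$$

Call a window $|j|\le R$ good if its scaled initial data lie within $\varepsilon_0$ of those of $(u_j,0)$. We claim that then $P_l(S_1/\omega)\ge M\omega^3$ for some $|l|\le R+\omega^{-1/4}$.

Suppose not. Since always $P_l\le C/\omega$, Eq. (C1) gives $|\mathbf q_j-r_*\mathbf e_j|\le C(1+M)\omega^2$ for $|j|\le R+1$ and $t\le S_1/\omega$, with $C$ independent of $R$. The variables $(\mathbf q_j\cdot\mathbf e_j-r_-)/\ell$ are then bounded. They obey the cubic chain equation up to an error that vanishes as $\omega\to0$. Indeed, the curvature terms in (1) are $O(\kappa\Delta\Theta^2+\kappa\Delta\Theta\,\omega^2)=O(\omega^6)$, whereas the force scale is $\ell\omega^2\sim2\omega^4$.

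By (4), the central variable follows $u_0$ as closely as we wish, once $R$ is large and $\varepsilon_0,\omega$ are small. Then $P_0(S_1/\omega)/\omega^3$ is close to $\frac12\int_0^{S_1}(2u_0-1)^2ds$ and exceeds $M$. This contradiction proves the claim.

**Conclusion.** Suppose that a good window lies within $\theta\omega^{-1/3}$ sites of oscillator $j$, with $\theta$ small. The preceding steps give $P_j\ge\theta$ by the time $(S_0+3)/\omega$. By (C3), $r_j(t_\delta)\ge r_++p/\omega$.

This range contains of order $\omega^{-1/3}/R$ disjoint windows. They are good independently, each with a probability bounded below uniformly in $\omega$ and $N$. The probability that none is good is at most $\exp(-p\,\omega^{-1/3})$. A union bound over $j$ proves (14).
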